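\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}
\allowdisplaybreaks

\def\rr{{\mathbb R}}
\def\rn{{\rr^n}}
\def\cl{{\mathcal L}}
\def\cg{{\mathcal G}}
\def\cp{{\mathcal P}}
\def\cc{{\mathcal C}}
\def\ee{{\mathbb E}}
\def\pp{{\mathbb P}}
\def\az{\alpha}
\def\ls{\lesssim}
\def\gs{\gtrsim}
\def\ric{\mathrm{Ric}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\bf On global Lipschitz spaces for log-concave measures and weighted manifolds
\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 26A16; Secondary 46E35, 47D07, 58J35.
\endgraf {\it Key words and phrases}. Lipschitz space, Poisson semigroup, log-concave measure, Bakry-\'Emery curvature.}}
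\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract.}
Liu and Sj\"ogren described the global Gaussian Lipschitz space of order $\az\in(0,1)$ by a two-point continuity condition. We obtain such a description for every log-concave probability density in $\rn$, and for every complete weighted $n$-manifold of finite measure and nonnegative Bakry-\'Emery curvature. The two norms agree up to a factor of order $n^{\az/2}$, uniformly in the measure, and no two-point condition does better. For smooth weights, the spaces of all orders $\az>0$ are characterized by local approximation. Examples show that the curvature bound cannot be lowered, and that ordinary higher differences do not describe these spaces when $\az\ge1$.
\end{minipage}
\end{center}

\section{Introduction and main results}

Let $M$ be a space with distance $d$ and probability measure $d\mu=Z^{-1}e^{-V}dx$, where $0<Z<\infty$, of one of the following two kinds.
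\begin{enumerate}
\item[(A)] $M$ is a complete connected Riemannian manifold of dimension $n$, the function $V$ is smooth, and $\ric+\nabla^2V\ge0$.
\item[(B)] $V:\rn\to(-\infty,\infty]$ is convex and lower semicontinuous, and $M$ is the closure of $\{V<\infty\}$.
\end{enumerate}
The form $\frac12\int|\nabla u|^2\,d\mu$ defines in $L^2(\mu)$ the operator
$$\cl=-\tfrac12\Delta+\tfrac12\nabla V\cdot\nabla .$$
Its \emph{heat semigroup} $T_s=e^{-s\cl}$ is given by Markov kernels $T_s(x,dy)$, and its \emph{Poisson semigroup} is
$$P_t=e^{-t\sqrt{\cl}}=\int_0^\infty\eta_t(s)\,T_s\,ds,\qquad
\eta_t(s)=\frac{t}{2\sqrt\pi}\,s^{-3/2}e^{-t^2/(4s)}.$$
Our only a priori assumption on a function $f$ is that its Poisson integral exists, that is,
\begin{equation}\label{apriori}
P_t|f|(x)<\infty,\qquad x\in M,\ t>0.
\end{equation}

\begin{defn}\label{def}
Let $\az>0$ and let $k$ be the least integer larger than $\az$. The global Lipschitz space $\Lambda_\az$ consists of the functions $f$ satisfying \eqref{apriori} for which
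$$\|f\|_\az=\sup_{t>0,\ x\in M}t^{k-\az}\,|\partial_t^kP_tf(x)|<\infty .$$
\end{defn}

For $V(x)=|x|^2$ in $\rn$, $\cl$ is the Ornstein-Uhlenbeck operator. The bounded functions in $\Lambda_\az$ then form the Gaussian Lipschitz space of Gatto and Urbina \cite{GU}, which Liu and Sj\"ogren \cite{LS1} characterized for $\az<1$. In \cite{LS2}, they removed the boundedness assumption. To state their result, write $y=y_x+y_x'$, where $y_x$ is the projection of $y$ on the line $\rr x$ (and $y_0=y$), and let
$$d_p(x,y_x)=\int_{[x,y_x]}(1+|\xi|)^{1-p}\,|d\xi|,\qquad p\ge1 .$$
By \cite[Theorem 1.2]{LS2}, the Gaussian space $\Lambda_\az$, $0<\az<1$, is described by the case $p=2$ of the condition
\begin{equation}\label{LS}
|f(x)-f(y)|\le K\min\left\{|x-y|^\az,\ d_p(x,y_x)^{\az/2}+|y_x'|^\az\right\},\qquad x,y\in\rn .
\end{equation}
The proof rests on pointwise bounds derived from Mehler's formula, and the constants depend on $n$ in an unspecified way.

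Related results are known when the drift is linear or absent. For bounded functions and Ornstein-Uhlenbeck operators, Da Prato and Lunardi \cite{DL} described the corresponding interpolation spaces by H\"older continuity in space and along the flow of the drift. Lunardi \cite{Lu} extended this to generalized Mehler semigroups. For $V=0$ and $\ric\ge0$, the seminorm $\|f\|_\az$ with $\az<1$ is comparable to the ordinary H\"older seminorm; see Gonz\'alez-P\'erez \cite{Go}. For general Markov semigroups, Hong and Jing \cite{HJ} describe the bounded spaces by mean oscillations taken with respect to the semigroup itself.

We shall see that the Liu-Sj\"ogren theorem needs only a sign condition on the curvature. For a bounded function $u$, put $\|\cl u\|_\infty=\sup_{s>0}s^{-1}\|u-T_su\|_\infty$. This has its usual meaning if $u$ is smooth in case (A), and if $u$ is smooth with compact support in the interior of $M$ in case (B). Define
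\begin{equation}\label{delta}
\delta(x,y)=\sup\left\{|u(x)-u(y)|:\ \|u\|_\infty\,\|\cl u\|_\infty\le1\right\}.
\end{equation}
This is a metric on $M$, by Lemmas \ref{lem-delta} and \ref{lem-poisson} below. When $V$ is convex, it can be replaced by an explicit quantity. Let $\Phi_s$, $s\ge0$, be the flow of $\dot x=-\frac12\nabla V(x)$, in case (B) in the subgradient sense \cite[Chap.~III]{Br}, and set
$$\rho(x,y)=\inf_{s,s'\ge0}\left\{\sqrt{n(s+s')}+d(\Phi_sx,\Phi_{s'}y)\right\}.$$

\begin{thm}\label{main}
Assume {\rm(A)} or {\rm(B)}, and let $0<\az<1$. For a measurable function $f$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $f\in\Lambda_\az$;
\item[\rm(ii)] $f$ can be changed on a null set so that, for some $K$,
$$|f(x)-f(y)|\le K\,\delta(x,y)^\az,\qquad x,y\in M.$$
\end{enumerate}
If $V$ is convex, they are also equivalent to
\begin{enumerate}
\item[\rm(iii)] condition {\rm(ii)} holds with $\rho$ instead of $\delta$.
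\end{enumerate}
In both {\rm(ii)} and {\rm(iii)}, the least $K$ satisfies, with constants depending only on $\az$,
\begin{equation}\label{norm}
K\ls\|f\|_\az\ls n^{\az/2}K .
\end{equation}
\end{thm}

Up to a factor 3 in $K$, condition (iii) says that
\begin{equation}\label{pair}
|f(x)-f(y)|\le K\,d(x,y)^\az\quad\text{and}\quad|f(\Phi_sx)-f(x)|\le K(ns)^{\az/2}.
\end{equation}
As a special case, we recover the theorem of \cite{LS2} and find its dependence on the dimension.

\begin{cor}\label{cor}
Let $V(x)=|x|^p$ in $\rn$ with $p\ge1$, and let $0<\az<1$. Then $f\in\Lambda_\az$ if and only if \eqref{LS} holds after a change of $f$ on a null set. For $p=2$, the least $K$ in \eqref{LS} satisfies
\begin{equation}\label{gauss}
n^{-\az/4}K\ls\|f\|_\az\ls n^{\az/2}K,
\end{equation}
and both powers of $n$ are optimal.
\end{cor}

Condition (ii) means that $f$ is within $O(r^\az)$ of a constant in each ball
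$$B(x,r)=\{y\in M:\ \delta(x,y)<r\}.$$
In this form, the theorem extends to all orders. In case (A), let $\cp_m(B)$ be the space of those $h\in C^\infty(B)$ for which $h,\cl h,\dots,\cl^mh$ are bounded and $\cl^mh$ is constant. Fix $x_0\in M$, put $\ell=1+\delta(x_0,\cdot)$, and let $\cg$ be the class of functions bounded by a multiple of some power of $\ell$.

\begin{thm}\label{all}
Assume {\rm(A)}. Let $m\ge1$ be an integer and $0<\az<2m+1$. For a measurable function $f$, the following conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $f\in\Lambda_\az$;
\item[\rm(ii)] $f$ can be changed on a null set so that $f\in\cg$ and, for some $K$, every ball $B=B(x,r)$ carries a function $h\in\cp_m(B)$ with $|f-h|\le Kr^\az$ in $B$.
\end{enumerate}
The infimum of these $K$ satisfies \eqref{norm}, with constants depending only on $\az$ and $m$.
\end{thm}

Local approximation by polynomials goes back to Campanato \cite{Ca}, and the idea of replacing polynomials by solutions is familiar from homogenization \cite{AL}. Part (c) of the next theorem shows that some such replacement is needed here. For $\omega:M\times M\to[0,\infty)$, we call the least $K$ such that $|f(x)-f(y)|\le K\omega(x,y)$ for all $x,y$ a \emph{two-point seminorm}, and denote it by $[f]_\omega$.

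\begin{thm}\label{sharp}
\begin{enumerate}
\item[\rm(a)] Take any space as in {\rm(A)} or {\rm(B)}, and let $0<\az<1$. If a two-point seminorm satisfies $[f]_\omega\le\|f\|_\az\le A[f]_\omega$ for all bounded continuous $f$, then $A\gs n^{\az/2}$.
\item[\rm(b)] For each $\varepsilon>0$, there is a smooth $V$ on $\rr$ with $V''\ge-\varepsilon$ and $\int e^{-V}dx<\infty$, such that $\|\cdot\|_\az$, $0<\az<1$, is not equivalent on bounded continuous functions to any two-point seminorm.
\item[\rm(c)] For each $n\ge2$, there is a smooth convex $V$ on $\rn$ with $\int e^{-V}dx<\infty$, such that for every $\az\ge1$ some bounded continuous function in $\Lambda_\az$ lies outside the H\"older-Zygmund space $\cc^\az=B^\az_{\infty,\infty}(\rn)$.
\end{enumerate}
\end{thm}

No pointwise kernel estimates are used. As in \cite{Lu}, we combine a smoothing estimate with a moment bound. In case (A), the moment bound adapts Bamler's variance estimate for super Ricci flows \cite[Sect.~3]{Ba}.

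Section 2 contains these two estimates and their consequences. In Section 3, we prove a Liouville theorem and some other lemmas. Theorem \ref{main} and the inequalities of Corollary \ref{cor} are proved in Section 4, and Theorem \ref{all} in Section 5. The examples needed for the sharpness statements are given in Section 6.

\medskip

\noindent\textbf{Notation.\,}
Functions are real-valued and Borel measurable, and $\|\cdot\|_\infty$ is the supremum norm. Unless something else is said, constants $C$ and $c$, and those hidden in $\ls$ and $\simeq$, depend only on $\az$, $m$ and the orders of the derivatives involved. They do not depend on $n$, $M$ or $V$. We write $P_t^{(j)}=\partial_t^jP_t$ and
$$Q_t^k=\sum_{j=0}^{k-1}\frac{(-t)^j}{j!}\,P_t^{(j)}.$$
By $G$ we denote a standard Gaussian vector in $\rn$.

\section{The heat and Poisson kernels}

In case (A), one has $T_s1=1$, and bounded Lipschitz functions satisfy
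\begin{equation}\label{BE}
|\nabla T_sg|\le T_s|\nabla g|,\qquad
s|\nabla T_sg|^2\le T_s(g^2)-(T_sg)^2\le s\,T_s(|\nabla g|^2);
\end{equation}
see \cite[Sect.~3.2 and Theorem 4.7.2]{BGL}. In case (B), we use two facts from \cite[Theorems 1.2 and 1.5]{ASZ}. First, $T_s$ is the transition semigroup of a reversible Markov process which can be started at any point of $M$. Second, if log-concave probability measures with support $\rn$ converge weakly to $\mu$, then their heat kernels converge weakly to $T_s(x,\cdot)$ for all $x\in M$ and $s>0$. In both cases $\mu$ is invariant, and $T_sg\to g$ pointwise as $s\to0$ when $g$ is bounded and continuous.

\begin{lem}\label{lem-heat}
For all $s>0$ and all bounded $g$,
\begin{gather}
|T_sg(x)-T_sg(y)|\le s^{-1/2}\,d(x,y)\,\|g\|_\infty,\label{grad}\\
\iint d(y,z)^2\,T_s(x,dy)\,T_s(x,dz)\le\tfrac52\,ns.\label{var}
\end{gather}
If $V$ is convex, then also
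\begin{equation}\label{flow}
\int d(\Phi_sx,y)^2\,T_s(x,dy)\le ns.
\end{equation}
\end{lem}

\begin{proof}
Since \eqref{grad} is a bound for a total variation norm, it is enough to test it on Lipschitz functions.

\medskip

\noindent{\it Case} (A). Here \eqref{grad} follows from \eqref{BE}. Suppose that $y\ne x$ is not in the cut locus of $x$, and let $\gamma:[0,r]\to M$ be the minimizing unit speed geodesic from $x$ to $y$. Below, $\ric$ and $\nabla^2V$ are evaluated at $(\dot\gamma,\dot\gamma)$. The index lemma gives
\begin{equation}\label{index}
\Delta_yd(x,y)\le\int_0^r\left[(n-1)\varphi'^2-\varphi^2\,\ric\right]d\sigma
\qquad\text{if }\varphi(0)=0,\ \varphi(r)=1.
\end{equation}
The same bound holds for $\Delta_xd$ if $\varphi(0)=1$ and $\varphi(r)=0$. Moreover,
\begin{equation}\label{first}
\nabla V(x)\cdot\nabla_xd+\nabla V(y)\cdot\nabla_yd=\int_0^r\nabla^2V\,d\sigma .
\end{equation}
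Following Bamler, we take $\varphi=\sin(\pi\sigma/2r)$ for $\Delta_y$ and $\varphi=\cos(\pi\sigma/2r)$ for $\Delta_x$. The squares of these functions add up to 1, so that
$$-(\cl_x+\cl_y)\,d^2\le2+\frac{(n-1)\pi^2}4-r\int_0^r(\ric+\nabla^2V)\,d\sigma\le\frac52\,n.$$
If $V$ is convex, apply \eqref{index} and \eqref{first} to the pair $(\Phi_sx,y)$ with $\varphi=\sigma/r$. Since $\varphi^2\ric+\nabla^2V\ge\varphi^2(\ric+\nabla^2V)\ge0$, we get
$$(\partial_s-\cl_y)\,d(\Phi_sx,y)^2\le n-r\int_0^r(\varphi^2\ric+\nabla^2V)\,d\sigma\le n .$$
The cut locus is a null set and $d^2$ is locally semiconcave. Hence both differential inequalities hold everywhere in the sense of distributions.

Now let $U(s,y)\ge0$ be locally Lipschitz with $(\partial_s-\cl)U\le a$, where $a\ge0$. Then $(\sigma,y)\mapsto U(s-\sigma,y)+a\sigma$ is a nonnegative supersolution of $\partial_\sigma+\cl$ for $0\le\sigma\le s$. By the weak maximum principle, it dominates the Dirichlet heat evolution of its initial value in every relatively compact domain; see \cite[Chap.~5 and 8]{Gr}. Exhausting the manifold, we obtain $T_s[U(s,\cdot)]\le U(0,\cdot)+as$. Applied on $M\times M$ and on $M$, this gives \eqref{var} and \eqref{flow}.

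\medskip

\noindent{\it Case} (B). The Moreau envelopes $W_j(x)=\inf_y\{V(y)+j|x-y|^2\}$ are convex, have Lipschitz gradients and increase to $V$. Their gradient flows converge to $\Phi_s$ at each point of $M$; see \cite[Chap.~III]{Br}. By mollification, we find smooth convex functions $V_j$ with $\|V_j-W_j\|_\infty+\|\nabla V_j-\nabla W_j\|_\infty\le1/j$. By convexity, the flows of $V_j$ and $W_j$ differ by at most $s/j$ at time $s$. Since $e^{-V}$ is integrable, $V$ grows at least linearly, and so does $W_1$. The probability measures defined by the $V_j$ therefore converge to $\mu$, by dominated convergence. The three estimates hold for $V_j$ by case (A), and they pass to the weak limit.
\end{proof}

If $\mu(E)=0$, then $T_s\mathbf 1_E$ is continuous and has integral zero. Thus $T_s(x,\cdot)$ and $P_t(x,\cdot)$ are absolutely continuous with respect to $\mu$.

\begin{lem}\label{lem-delta}
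One has $\delta\le4d$ and
\begin{equation}\label{moment}
\int\delta(x,y)\,T_s(x,dy)\le8\sqrt{ns}.
\end{equation}
If $V$ is convex, then $\delta\le9\rho$ and $\int\rho(x,y)\,T_s(x,dy)\le2\sqrt{ns}$.
\end{lem}

\begin{proof}
Let $a=\|u\|_\infty>0$ and $b=\|\cl u\|_\infty$, with $ab\le1$. Then
\begin{equation}\label{time}
\|u-T_su\|_\infty\le\min\{2a,sb\}\le\sqrt{2s}.
\end{equation}
With $s_j=2^{-j}a^2$, we can write $u=T_{s_0}u+\sum_{j\ge1}T_{s_j}(u-T_{s_j}u)$. By \eqref{grad}, the Lipschitz constant of $u$ is at most $1+b\sum_{j\ge1}\sqrt{s_j}\le4$. This shows that $\delta\le4d$. Inserting $T_su(x)$ between $u(x)$ and $u(y)$, we also get
\begin{equation}\label{center}
\delta(x,y)\le\sqrt{2s}+4\int d(y,z)\,T_s(x,dz).
\end{equation}
Now \eqref{moment} follows by integration in $y$ and \eqref{var}.

If $V$ is convex, \eqref{center} and \eqref{flow} give $\delta(x,\Phi_sx)\le6\sqrt{ns}$. The triangle inequality for $\delta$ then implies $\delta\le9\rho$. The last estimate follows from \eqref{flow}, since $\rho(x,y)\le\sqrt{ns}+d(\Phi_sx,y)$.
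\end{proof}

We turn to $P_t$. The formula for $\eta_t$ shows that
$$\eta_t(s)=t^{-2}\eta_1(s/t^2),\quad\partial_t^2\eta_t=\partial_s\eta_t,\quad
t^j|\partial_t^j\eta_t|\ls\eta_{t/2},\quad|\partial_s^j\eta_1(s)|\ls(1+s)^{-j-3/2},$$
and that $\eta_t(s)/t$ decreases to 0 as $t\to\infty$. For $f$ satisfying \eqref{apriori}, dominated convergence and Fubini's theorem thus give
\begin{equation}\label{basic}
|P_t^{(j)}f|\ls t^{-j}P_{t/2}|f|,\qquad P_t^{(i)}P_{t'}^{(j)}f=P_{t+t'}^{(i+j)}f,\qquad
\lim_{t\to\infty}t^{-1}P_t|f|(x)=0 .
\end{equation}
In particular,
\begin{equation}\label{zero}
\lim_{t\to\infty}P_t^{(j)}f(x)=0,\qquad j\ge1 .
\end{equation}
By \eqref{basic} and absolute continuity, one may equally well take the essential supremum in $x$ in Definition \ref{def}.

\begin{lem}\label{lem-poisson}
For bounded $g$ and $j\ge0$,
$$t^j\,|P_t^{(j)}g(x)-P_t^{(j)}g(y)|\ls\min\{1,\delta(x,y)/t\}\,\|g\|_\infty .$$
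\end{lem}

\begin{proof}
Extend $\eta_t$ by zero to a smooth function on $\rr$. Then $\|\eta_t-\eta_t(\cdot-s)\|_{L^1}\ls s/t^2$, so that $\|\cl P_tg\|_\infty\ls t^{-2}\|g\|_\infty$. The function $ct\,P_tg/\|g\|_\infty$ is therefore admissible in \eqref{delta}, and the case $j=0$ follows. For $j\ge1$, write $P_t^{(j)}=P_{t/2}P_{t/2}^{(j)}$.
\end{proof}

The next lemma does not use the curvature assumption.

\begin{lem}\label{lem-sub}
Let $0<\az<2$. If $f$ satisfies \eqref{apriori} and $\|T_sf-f\|_\infty\le As^{\az/2}$ for all $s>0$, then $\|f\|_\az\ls A$. In particular, bounded functions satisfy
\begin{equation}\label{interp}
\|u\|_\az\ls\|u\|_\infty^{1-\az/2}\,\|\cl u\|_\infty^{\az/2}.
\end{equation}
\end{lem}

\begin{proof}
With $k\in\{1,2\}$ as in Definition \ref{def}, we have $P_t^{(k)}f=\int\partial_t^k\eta_t(s)\,(T_sf-f)\,ds$, and $\int|\partial_t^k\eta_t(s)|\,s^{\az/2}\,ds=Ct^{\az-k}$.
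\end{proof}

\section{Auxiliary lemmas}

\begin{lem}\label{lem-taylor}
Any integer $k>\az$ gives an equivalent seminorm in Definition \ref{def}. If $f\in\Lambda_\az$, then $\lim_{t\to0}P_tf$ exists everywhere and equals $f$ a.e. When $f$ is replaced by this limit, one has for each integer $k>\az$
\begin{equation}\label{taylor}
\|f-Q_t^kf\|_\infty\ls t^\az\|f\|_\az,\qquad t>0 .
\end{equation}
\end{lem}

\begin{proof}
One passes from $k$ to $k+1$ by writing $P_{2t}^{(k+1)}f=P_t^{(1)}P_t^{(k)}f$, and back by integrating from infinity, using \eqref{zero}. Next, expand $P_\varepsilon f(x)$ by Taylor's formula at $t$. The remainder is an integral over $\varepsilon<\sigma<t$, with integrand bounded by $C\sigma^{\az-1}\|f\|_\az$. So the limit as $\varepsilon\to0$ exists and satisfies \eqref{taylor}.

To identify the limit, fix $x$ and let $\nu=P_1(x,\cdot)$. Since $\eta_{1+t}\le(1+t)\eta_1$, the norm of $P_t$ on $L^1(\nu)$ is at most $1+t$. Bounded continuous functions are dense in $L^1(\nu)$, and $f\in L^1(\nu)$. Hence $P_tf\to f$ in $L^1(\nu)$. The set $E$ where the pointwise limit differs from $f$ thus satisfies $P_1(x,E)=0$ for all $x$, and $\mu(E)=0$ by invariance.
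\end{proof}

From now on, functions in $\Lambda_\az$ are assumed to be corrected in this way. Condition \eqref{apriori} does not imply that $f\in L^1(\mu)$, but it suffices for a Liouville theorem.

\begin{lem}\label{lem-liouville}
If $h$ satisfies \eqref{apriori} and $P_1h=h$, then $h$ is constant.
\end{lem}

\begin{proof}
Let $a\in\rr$ and $v=(h-a)_+$. By Jensen's inequality, $w=P_1v-v\ge0$. The last relation in \eqref{basic} shows that, pointwise,
$$0\le\frac1N\sum_{j=0}^{N-1}P_j(\min\{w,1\})\le\frac{P_Nv-v}N\longrightarrow0,\qquad N\to\infty .$$
The averages here are bounded by 1, and each has integral $\int\min\{w,1\}\,d\mu$. Thus $w=0$ a.e. It follows that the truncations $h_a=(h+a)_+-(h-a)_+-a$, $a>0$, satisfy $P_1h_a=h_a$ a.e. Then $P_Nh_a=P_1h_a$ for all integers $N\ge1$, and Lemma \ref{lem-poisson} shows that $h_a$ is constant a.e. So $h$ is constant a.e., and everywhere since $h=P_1h$.
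\end{proof}

The rest of this section is needed only for Theorem \ref{all}, and we assume (A). Let $X_s$ be the diffusion with semigroup $T_s$, and let $\tau_r=\inf\{s:\delta(X_0,X_s)\ge r\}$.

\begin{lem}\label{lem-exit}
For $r,s>0$,
$$\pp_x(\tau_r\le s)\le\min\left\{16\sqrt{ns}/r,\ 2e^{-cr/\sqrt{ns}}\right\}.$$
\end{lem}

\begin{proof}
By \eqref{moment} and the strong Markov property,
$$r\,\pp_x(\tau_r\le s)\le\ee_x\delta(x,X_s)+\ee_x[\delta(X_{\tau_r},X_s);\ \tau_r\le s]\le16\sqrt{ns}.$$
So a displacement of size $r_1=32\sqrt{ns}$ occurs within time $s$ with probability at most $1/2$. Since the paths are continuous, $\tau_{jr_1}\le s$ requires $j$ successive such displacements, and this has probability at most $2^{-j}$.
\end{proof}

\begin{lem}\label{lem-growth}
For every $\az>0$, one has $\Lambda_\az\subset\cg\subset L^2(\mu)$. Each $g\in\cg$ satisfies \eqref{apriori}, and the functions $P_t^{(j)}g$ are continuous and belong to $\cg$.
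\end{lem}

\begin{proof}
In this proof, constants may also depend on $M$, $V$, $x_0$ and the exponent $N\ge1$. Let $D=d(x_0,\cdot)$, so that $\ell\le1+4D$. Choose $R$ such that $E=\{D<R\}$ has measure at least $3/4$.

\medskip

\noindent{\it Step 1. Moments of $\mu$.} We use Borell's argument. The Brunn-Minkowski inequality of \cite{CMS} says that the points at relative position $\theta\in(0,1)$ on the minimizing geodesics from $E$ to a set $F$ have measure at least $\mu(E)^{1-\theta}\mu(F)^\theta$. For $F=\{D\ge r\}$ with $r>3R$ and $\theta=2R/(r-R)$, these points lie outside $E$. Hence $\mu(F)\le3^{-1/\theta}$. So $D$ has finite moments of all orders, and $\cg\subset L^2(\mu)$.

\medskip

\noindent{\it Step 2. Moments of the heat kernel.} We claim that
\begin{equation}\label{lyap}
T_s\ell^N\le C\ell^N,\qquad s>0 .
\end{equation}
By \eqref{BE} and H\"older's inequality, the function $[T_s(1+\min\{D,j\})^N]^{1/N}$ is 1-Lipschitz. Its integral is at most $\|1+D\|_{L^N(\mu)}$, so it is bounded by $D+C$. Letting $j\to\infty$, we get
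\begin{equation}\label{lyap0}
T_s(1+D)^N\le C(1+D)^N,\qquad s>0 .
\end{equation}
Fix $x$. Lemma \ref{lem-poisson}, integrated in $y$, gives $|P_t(x,E)-\mu(E)|\le C\ell(x)/t$. Thus $P_t(x,E)\ge2/3$ for some $t\le C\ell(x)$. Since $\int_{Ct^2}^\infty\eta_t\,ds\le1/6$, there is an $s_0\le C\ell(x)^2$ with $T_{s_0}(x,E)\ge1/2$.

By \eqref{BE}, the measure $T_{s_0}(x,\cdot)$ satisfies a Poincar\'e inequality with constant $s_0$. This implies exponential concentration of 1-Lipschitz functions at the scale $\sqrt{s_0}$; see \cite[Sect.~4.4]{BGL}. Hence
$$T_{s_0}(1+D)^N(x)\le C(1+R+\sqrt{s_0})^N\le C\ell(x)^N.$$
Together with \eqref{lyap0}, this proves \eqref{lyap} at $x$ for $s\ge s_0$. For $s<s_0$, Lemma \ref{lem-exit} gives $T_s\ell^N(x)\le C(\ell(x)+\sqrt s)^N$, and the claim follows.

\medskip

\noindent{\it Step 3. Decay of $P_t$.} Let $|g|\le\ell^N$. By \eqref{lyap} and \eqref{basic}, $g$ satisfies \eqref{apriori} and $P_t^{(j)}g\in\cg$. We apply the Cauchy-Schwarz inequality for the measure $|P_t(x,\cdot)-P_t(y,\cdot)|$, whose mass is bounded by Lemma \ref{lem-poisson}, and get
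$$|P_tg(x)-P_tg(y)|\le C\,(\delta(x,y)/t)^{1/2}\,(\ell(x)+\ell(y))^N .$$
So $P_tg$ is continuous, and so is $P_t^{(j)}g=P_{t/2}P_{t/2}^{(j)}g$. Integration in $y$ gives $|P_tg-\int g\,d\mu|\le Ct^{-1/2}\ell^{N+1}$. Four applications of this estimate yield
\begin{equation}\label{decay}
\Big|P_tg-\int g\,d\mu\Big|\le C(1+t)^{-2}\,\ell^{N+4}.
\end{equation}

\noindent{\it Step 4. Growth in $\Lambda_\az$.} Let $f\in\Lambda_\az$ and $f_j=P_1^{(j)}f$. Then $f_k$ is bounded, with $k$ as in Definition \ref{def}. Suppose that $f_j\in\cg$ for some $j\ge1$. Since $P_tf_j=P_{1+t}^{(j)}f$, we see from \eqref{zero} and \eqref{decay} that $\int f_j\,d\mu=0$ and that
$$\int_1^\infty|P_t^{(j)}f|\,dt\in\cg .$$
If $j\ge2$, \eqref{zero} now shows that $f_{j-1}\in\cg$. If $j=1$, the limit $h=\lim_{t\to\infty}P_tf$ exists, and $h-f_0\in\cg$. Dominated convergence gives $P_1h=h$, so $h$ is constant by Lemma \ref{lem-liouville}, and $f_0\in\cg$. By induction, $f_0,\dots,f_k\in\cg$. Finally, \eqref{taylor} with $t=1$ implies $f\in\cg$.
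\end{proof}

For $h\in\cp_m(B)$, the \emph{caloric extension}
$$H(s,y)=\sum_{j=0}^m\frac{(-s)^j}{j!}\,\cl^jh(y)$$
solves $(\partial_s+\cl)H=0$. If $\{z:\delta(y,z)\le r\}\subset B$, It\^o's formula gives
\begin{equation}\label{dynkin}
H(s,y)=\ee_y[h(X_s);\ s<\tau_r]+\ee_y[H(s-\tau_r,X_{\tau_r});\ \tau_r\le s],
\end{equation}
because the stopped local martingale is bounded.

\begin{lem}\label{lem-interior}
If $h\in\cp_m(B(x,2r))$ and $|h|\le1$, then $|H(s,y)|\ls1$ for $\delta(x,y)\le r$ and $0\le s\le r^2/n$.
\end{lem}

\begin{proof}
Let $0<\varepsilon<1$, and let $A_j$ be the supremum of $|H(s,y)|$ for $\delta(x,y)\le(2-2^{-j})r$ and $0\le s\le\varepsilon4^{-j}r^2/n$. The sequence $(A_j)$ is bounded, by the definition of $\cp_m$. Since $H$ is a polynomial of degree at most $m$ in $s$, a fourfold enlargement of the time interval increases the supremum by at most a factor $C$. Thus \eqref{dynkin} with radius $2^{-j-1}r$ and Lemma \ref{lem-exit} give
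$$A_j\le1+C\sqrt\varepsilon\,A_{j+1}.$$
For $\varepsilon=\varepsilon(m)$ small, this implies $A_0\le2$. One more enlargement of the time interval ends the proof.
\end{proof}

\begin{lem}\label{lem-solve}
Let $m\ge1$, and let $v$ be a function in $B=B(x,r)$ with $|v|\le1$. Then there is a continuous function $w$ on $M$ with $\|w\|_\infty\ls r^{2m}$, such that the distributions $\cl w,\dots,\cl^mw$ are bounded functions and $\cl^mw-v$ is constant a.e.\ in $B$.
\end{lem}

\begin{proof}
Let $Q=Q_t^{2m}$. By Lemma \ref{lem-poisson}, we can choose $t=Cr$ so that the operator $g\mapsto\mathbf 1_B\,(Qg-Qg(x))$ has norm at most $1/2$ on bounded functions. A Neumann series then produces a function $g$ with $\|g\|_\infty\le2$ and
$$g-Qg=v-Qg(x)\quad\text{in }B.$$
Set
$$w=\frac1{(2m-1)!}\int_0^t\sigma^{2m-1}P_\sigma g\,d\sigma .$$
Then $w$ is continuous and $\|w\|_\infty\ls t^{2m}$. The spectral theorem shows that $\cl^mw=g-Qg$. For $j<m$, the function $\cl^jw$ is bounded, since $\cl^jP_\sigma g=P_\sigma^{(2j)}g=O(\sigma^{-2j})$.
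\end{proof}

\section{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

\begin{proof}[Proof of Theorem \ref{main}]
$\rm(i)\Longrightarrow(ii)$: Let $\|f\|_\az\le1$, and put
$$w_j=P_{2^j}f-P_{2^{j+1}}f=P_{2^j}(f-P_{2^j}f),\qquad j\in\mathbb Z .$$
By \eqref{taylor} with $k=1$ and Lemma \ref{lem-poisson},
\begin{equation}\label{sum}
\sum_{j\in\mathbb Z}|w_j(x)-w_j(y)|\ls\sum_{j\in\mathbb Z}2^{j\az}\min\{1,2^{-j}\delta(x,y)\}\ls\delta(x,y)^\az .
\end{equation}
So the functions $g_N=\sum_{j<N}(w_j-w_j(x_0))$ converge pointwise as $N\to\infty$, and the limit $g$ satisfies $|g(x)-g(y)|\ls\delta(x,y)^\az$. It remains to show that $h=f-g$ is constant.

The $g_N$ are dominated by $C\delta(x_0,\cdot)^\az$, and this function satisfies \eqref{apriori}, because of \eqref{moment} and since $\az<1$. Hence $h$ satisfies \eqref{apriori}, and $P_1g_N\to P_1g$ pointwise. Now $f-g_N$ differs from $P_{2^N}f$ by a constant, so that
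$$|P_1(f-g_N)-(f-g_N)|=|P_{2^N+1}f-P_{2^N}f|\le2^{N(\az-1)}\longrightarrow0 .$$
Thus $P_1h=h$, and Lemma \ref{lem-liouville} applies. We obtain (ii) with $K\ls1$.

\medskip

\noindent$\rm(ii)\Longrightarrow(i)$: By \eqref{moment} and Jensen's inequality,
$$\int|f(y)-f(x)|\,T_s(x,dy)\ls K(ns)^{\az/2}.$$
This implies \eqref{apriori}, and Lemma \ref{lem-sub} gives $\|f\|_\az\ls n^{\az/2}K$.

\medskip

Let now $V$ be convex. By Lemma \ref{lem-delta}, $\delta\le9\rho$, so (ii) implies (iii). The same lemma provides \eqref{moment} for $\rho$, and the preceding argument leads from (iii) to (i). The bounds \eqref{norm} have been obtained along the way.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here constants may depend on $p$. Let $K$ be the least constant in \eqref{LS}, and let $K_0$ be the least constant such that
\begin{equation}\label{K0}
|f(x)-f(y)|\le K_0|x-y|^\az\quad\text{and}\quad|f(\Phi_sx)-f(x)|\le K_0\,s^{\az/2}.
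\end{equation}
The flow moves a point $x\ne0$ towards the origin with speed $\frac p2|x|^{p-1}$. Hence $d_p(x,\Phi_sx)\le ps/2$, and $K_0\ls K$.

For the converse, note that $|f(y)-f(y_x)|\le K_0|y_x'|^\az$. The unit sphere cuts the segment $[x,y_x]$ into at most three pieces. The flow traverses a piece outside the unit ball in time $\ls d_p(x,y_x)$. A piece inside the ball has length $\ls\min\{1,d_p(x,y_x)\}\le d_p(x,y_x)^{1/2}$. So $K\simeq K_0$. Comparing \eqref{K0} with \eqref{pair}, we obtain the characterization and the right-hand inequality in \eqref{gauss}.

Let $p=2$. For the left-hand inequality it is enough, by Theorem \ref{main} and since $\delta\le4d$, to prove that
\begin{equation}\label{quarter}
\delta(x,e^{-s}x)\le5\,n^{1/4}\sqrt s .
\end{equation}
The measure $T_s(x,\cdot)$ is Gaussian, with mean $e^{-s}x$ and covariance $\frac12(1-e^{-2s})I$. For $\theta>0$, the measures $T_{s+\theta}(x,\cdot)$ and $T_\theta(e^{-s}x,\cdot)$ thus have the same mean, and the ratio of their variances lies between 1 and $1+s/\theta$. The density $\gamma_\sigma$ of $\sigma G$ satisfies
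$$\|\sigma\partial_\sigma\gamma_\sigma\|_{L^1}=\ee\big||G|^2-n\big|\le\sqrt{2n},$$
so the two measures differ by at most $\sqrt n\,s/\theta$ in norm. With $u$, $a$, $b$ as in \eqref{time}, we conclude that
$$|u(x)-u(e^{-s}x)|\le\sqrt{2s}+2\theta b+a\sqrt n\,s/\theta .$$
The choice $\theta=an^{1/4}\sqrt s$ gives \eqref{quarter}. The optimality of \eqref{gauss} is shown in Section 6.
\end{proof}

\section{Proof of Theorem \ref{all}}

$\rm(i)\Longrightarrow(ii)$: Let $\|f\|_\az\le1$. By Lemma \ref{lem-growth}, $f\in\cg\subset L^2(\mu)$. Given $B=B(x,r)$, let $k=2m+1$ and $u=Q_r^kf$, so that $\|f-u\|_\infty\ls r^\az$ by \eqref{taylor}. The spectral theorem gives
$$\cl^iu=\sum_{j=0}^{2m}\frac{(-r)^j}{j!}\,P_r^{(j+2i)}f,\qquad 0\le i\le m .$$
By Lemma \ref{lem-growth}, these functions are continuous and bounded in $B$.

Consider $v=\cl^mu$. The terms with $j\ge1$ are $O(r^{\az-2m})$, by Lemma \ref{lem-taylor}. By \eqref{zero}, the term with $j=0$ equals $-\int_r^\infty P_{t/2}P_{t/2}^{(k)}f\,dt$. Lemma \ref{lem-poisson} therefore shows that for $y\in B$
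$$|v(y)-v(x)|\ls r^{\az-2m}+\int_r^\infty\frac rt\,t^{\az-2m-1}\,dt\ls r^{\az-2m},$$
where we used that $\az<2m+1$. Lemma \ref{lem-solve}, applied to a multiple of $v-v(x)$, now yields a function $w$ with $\|w\|_\infty\ls r^\az$ such that $\cl^m(u-w)$ is constant in $B$. The continuous function $h=u-w$ is smooth in $B$, by elliptic regularity. Thus $h\in\cp_m(B)$ and $|f-h|\ls r^\az$.

\medskip

\noindent$\rm(ii)\Longrightarrow(i)$: Lemma \ref{lem-growth} gives \eqref{apriori}. Fix $x$. We first show that for each $S>0$ there is a polynomial $q_S$ of degree at most $m$ with
\begin{equation}\label{poly}
|T_sf(x)-q_S(s)|\ls K(nS)^{\az/2},\qquad0<s\le S .
\end{equation}
Let $r=\sqrt{nS}$. For $j\ge0$, let $h_j$ be the function which (ii) provides in $B(x,2^{j+1}r)$, and let $H_j$ be its caloric extension. Write $\sigma_j=\tau_{2^jr}$. For $s\le S$, Lemma \ref{lem-exit} gives $\pp_x(\sigma_j\le s)\le2e^{-c2^j}$. Define
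$$I_j=H_j(s,x)+\ee_x[(f-h_j)(X_s);\ s<\sigma_j].$$
By \eqref{dynkin},
$$I_j=\ee_x[f(X_s);\ s<\sigma_j]+\ee_x[H_j(s-\sigma_j,X_{\sigma_j});\ \sigma_j\le s].$$
Since $f\in\cg$, the supremum of $|h_j|$ grows at most like a power of $2^j$. Lemma \ref{lem-interior} then shows that the last term tends to 0, and so $I_j\to T_sf(x)$. Next, \eqref{dynkin} applied to $h_{j+1}-h_j$ gives
\begin{align*}
I_{j+1}-I_j={}&\ee_x[(H_{j+1}-H_j)(s-\sigma_j,X_{\sigma_j});\ \sigma_j\le s]\\
&+\ee_x[(f-h_{j+1})(X_s);\ \sigma_j\le s<\sigma_{j+1}].
\end{align*}
Here $|h_{j+1}-h_j|\ls K(2^jr)^\az$ in $B(x,2^{j+1}r)$. Using Lemma \ref{lem-interior} again, we get $|I_{j+1}-I_j|\ls K(2^jr)^\az e^{-c2^j}$. Since also $|I_0-H_0(s,x)|\ls Kr^\az$, summation proves \eqref{poly} with $q_S(s)=H_0(s,x)$.

Now let $t>0$ and $S_j=2^jt^2$. The polynomial $q_{S_{j+1}}-q_{S_j}$ is bounded by $CK(nS_j)^{\az/2}$ in $(0,S_j]$, and hence by $CK(nS_j)^{\az/2}\,2^{(J-j)m}$ in $(0,S_J]$ for $J\ge j$. We sum over $0\le j<J$, where $J\ge0$ is the least index with $s\le S_J$. Since $\az/2<m+1/2$, the result is
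$$|T_sf(x)-q_{S_0}(s)|\ls Kn^{\az/2}t^\az\,(1+s/t^2)^{m+1/2},\qquad s>0 .$$
The kernel $\partial_t^{2m+2}\eta_t=\partial_s^{m+1}\eta_t$ annihilates polynomials of degree at most $m$, as one sees by integrating by parts. Therefore
\begin{align*}
|P_t^{(2m+2)}f(x)|&=\Big|\int_0^\infty\partial_s^{m+1}\eta_t(s)\,[T_sf(x)-q_{S_0}(s)]\,ds\Big|\\
&\ls Kn^{\az/2}\,t^{\az-2m-2}\int_0^\infty(1+s)^{-2}\,ds .
\end{align*}
By Lemma \ref{lem-taylor}, $\|f\|_\az\ls n^{\az/2}K$, and Theorem \ref{all} follows. \qed

\section{Examples}

Fix an even function $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1$ and $\zeta=1$ in $[-1/2,1/2]$.

\begin{proof}[Proof of Theorem \ref{sharp}\,{\rm(a)}]
Take normal coordinates centered at an interior point of $M$. Let $\chi(x)=\zeta(|x|/2r_0)$, with $r_0$ so small that the metric is nearly Euclidean and $\nabla V$ is bounded near the support of $\chi$. For $|\xi|\le1$, put
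$$f_\xi(x)=r^\az\chi(x)\sin(\xi\cdot x/r).$$
If $r$ is small enough, depending on $M$ and $V$, then $\|\cl f_\xi\|_\infty\le2r^{\az-2}$ for all these $\xi$. By \eqref{interp}, $[f_\xi]_\omega\le\|f_\xi\|_\az\ls1$. A bound for a two-point seminorm is preserved under suprema. So
$$F(x)=\sup_{|\xi|\le1}f_\xi(x)=r^\az\chi(x)\sin\big(\min\{|x|/r,\pi/2\}\big)$$
satisfies $\|F\|_\az\ls A$. Observe that
\begin{equation}\label{bump}
F\ge0,\qquad F(0)=0,\qquad F(x)\ge r^\az/2\quad\text{for }r<|x|<r_0 .
\end{equation}
Near 0, the diffusion has bounded drift and a continuous diffusion matrix, equal to $I$ at 0. Thus the measure $T_s(0,\cdot)$, dilated by $s^{-1/2}$, converges weakly to the law of $G$ as $s\to0$. With $t=r/\sqrt n$, it follows that
$$\liminf_{r\to0}P_t(0,\{r<|x|<r_0\})\ge\int_2^\infty\eta_1(s)\,\pp(s|G|^2>n)\,ds\gs1,$$
since $\pp(|G|^2>n/2)\ge1/12$ by the Paley-Zygmund inequality. For small $r$, \eqref{bump} then gives
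$$r^\az\ls P_tF(0)-F(0)\ls t^\az\|F\|_\az .$$
Hence $A\gs\|F\|_\az\gs n^{\az/2}$.
\end{proof}

\begin{proof}[Optimality in Corollary \ref{cor}]
The function $F(x)=\min\{|x|,1\}^\az$ satisfies \eqref{K0} with $K_0=1$, and \eqref{bump} for all $r<1$. As we just saw, this implies $\|F\|_\az\gs n^{\az/2}$.

For the other inequality, let $z=(|x|^2-n/2)/\sqrt n$ and $f=\zeta(z)$. Then $\cl z=2z$, and $|\nabla z|^2\le6$ in the support of $f$. So $\|f\|_\az\ls1$, by \eqref{interp}. The flow $e^{-s}x$ passes from $z=1$, where $f=0$, to $z=0$, where $f=1$, in a time $s\le n^{-1/2}$. Thus $K_0\ge n^{\az/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\,{\rm(b)}]
Choose $V$ and points $x_j\to\infty$ such that
$$V(x_j+y)=V(x_j)-\varepsilon y^2/2,\qquad|y|\le j,\quad j=1,2,\dots$$
We join these caps by smooth arcs with $V''\ge-\varepsilon$, which climb so high that $e^{-V}$ is integrable. Let
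$$f_j(x_j+y)=\int_0^ye^{-\varepsilon\xi^2/2}\,\zeta(\xi/j)\,d\xi .$$
The $f_j$ are uniformly bounded, and $\cl f_j(x_j+y)=-(2j)^{-1}e^{-\varepsilon y^2/2}\zeta'(y/j)$. So $\|f_j\|_\az\to0$, by \eqref{interp}.

On the other hand, $f_j(x_j)=0$. In the interval $|y|<1/2$, neither the operator nor the function depends on $j$. Considering the diffusion killed on leaving this interval, we see that $P_1|f_j|(x_j)$ is bounded below by a positive number independent of $j$. The same is then true of $\|\,|f_j|\,\|_\az$. But every two-point seminorm satisfies $[\,|f_j|\,]_\omega\le[f_j]_\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}\,{\rm(c)}]
The idea is to let a fast flow change direction abruptly, so that functions which are nearly constant along the flow acquire a corner. Let $b$ be a smooth, odd, nondecreasing function on $\rr$ such that, for each $a\in\{8,8^2,\dots\}$,
$$b=a\ \text{ in }[a,2a-1/a],\qquad b=2a\ \text{ in }[2a,4a].$$
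Define $V(x)=2\sum_i\int_0^{x_i}b$, so that $\cl=-\frac12\Delta+\sum_ib(x_i)\partial_{x_i}$. Our functions will depend only on $x_1$ and $x_2$.

For fixed $a$, let $\psi$ solve $-\frac12\psi''+b\psi'=a$ in $[a,4a]$, with $\psi(2a)=0$ and $\psi'(2a)=1/2$. Then $\psi'=1/2$ in $[2a,4a]$. Solving the equation to the left and using $a\le b\le2a$, we see that $1/2\le\psi'\le1$ in $[a,2a]$. In $[a,2a-1/a]$, the function $1-\psi'(\xi)$ is a multiple of $e^{2a\xi}$. Hence, for $0<h<1$,
\begin{equation}\label{psi}
\psi(2a+h)=h/2,\qquad|\psi(2a-h)+h|\le1/a .
\end{equation}
In the rectangle $R_a=[a,2a-1/a]\times[a,4a]$, the function $z=x_1-3a/2-\psi(x_2)$ satisfies $\cl z=0$ and $|\nabla z|^2\le2$. For continuous $\varphi$ supported in $[-1,1]$, set
$$J\varphi=\zeta(4x_1/a-6)\,\varphi(z)\quad\text{in each }R_a,$$
and $J\varphi=0$ elsewhere. In $R_a$, this function is supported where $|x_1-3a/2|\le a/4$ and $|x_2-2a|\le a/2+2$, thus away from the boundary. The Leibniz rule gives
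$$\|J\varphi\|_\infty\le\|\varphi\|_\infty,\qquad\|\cl J\varphi\|_\infty\ls\|\varphi\|_{C^2}.$$
If $\varphi(0)=0$, \eqref{psi} shows that the symmetric second difference of $J\varphi$ at $(3a/2,2a)$, with step $h$ in the direction $x_2$, tends to
\begin{equation}\label{second}
\varphi(h)+\varphi(-h/2)\qquad\text{as }a\to\infty .
\end{equation}
Let $\varphi_j(z)=z\,\zeta(2^jz)$ for $j\ge0$.

\medskip

\noindent{\it Case 1:} $\az=1$. Take $\varphi=\sum_j\varphi_j$. Then
$$\|T_sJ\varphi-J\varphi\|_\infty\ls\sum_{j\ge0}\min\{2^{-j},2^js\}\ls\sqrt s,$$
so $J\varphi\in\Lambda_1$ by Lemma \ref{lem-sub}. Since $\varphi(z)=z\log_2(1/|z|)+O(|z|)$, the quantity \eqref{second} equals $\frac h2\log_2(1/h)+O(h)$. Thus $J\varphi\notin\cc^1$.

\medskip

\noindent{\it Case 2:} $1<\az<2$. By \eqref{interp}, $f=J\varphi_0$ belongs to $\Lambda_\az$. Now \eqref{second} equals $h/2$ for small $h$, so $f\notin\cc^\beta$ for every $\beta>1$.

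\medskip

\noindent{\it Case 3:} $\az\ge2$. The bounded continuous functions in $\Lambda_\az$ form a Banach space with the norm $\|\cdot\|_\infty+\|\cdot\|_\az$. Suppose that it is contained in $\cc^\az$. The closed graph theorem and \eqref{basic} then give $\|P_tg\|_{\cc^\az}\le C't^{-\az}\|g\|_\infty$ for $t\le1$, with some $C'$. By the interpolation inequality between $L^\infty$ and $\cc^\az$, we get $\|P_tg\|_{\cc^{3/2}}\le C''t^{-3/2}\|g\|_\infty$. For the function $f$ of Case 2, Taylor's formula reads
$$f=P_{1/2}\big(P_{1/2}f-P_{1/2}^{(1)}f\big)+\int_0^1t\,P_t\cl f\,dt .$$
It would follow that $f\in\cc^{3/2}$, a contradiction.
\end{proof}

\end{document}
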